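\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\pa}{\partial}
\newcommand{\ol}{\overline}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\one}{\mathbf 1}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\title[A criterion for the Hopf--Oleinik estimate]{A necessary and sufficient condition for the Hopf--Oleinik estimate for non-divergence elliptic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

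\begin{document}

\begin{abstract}
Let an open set satisfy interior and exterior cone conditions, with a common axis, at one boundary point. We find a necessary and sufficient condition for the Hopf--Oleinik estimate to hold at this point for all uniformly elliptic operators in non-divergence form. For Lipschitz domains we do the same for the boundary Lipschitz estimate. The condition is a one-sided bound for a signed Dini integral, taken with respect to doubling measures. It is strictly weaker than the known Dini conditions, and it allows concave parts of the boundary to compensate for convex ones.
\end{abstract}

\maketitle

\section{Introduction. Statement of the results}\label{S1}

Let $\Omega\subset\R^n$, $n\ge2$, be an open set with $0\in\pa\Omega$. We study operators
\begin{equation}\label{op}
Lu:=\sum_{i,j}a_{ij}D_{ij}u+\sum_i b_iD_iu,\qquad
\nu|\xi|^2\le\sum_{i,j}a_{ij}\xi_i\xi_j\le\nu^{-1}|\xi|^2,
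\end{equation}
where $a_{ij}=a_{ji}$ are measurable on $\R^n$ and $\nu\in(0,1]$. Points are written as $x=(x',x_n)$, and $e_n=(0,1)$.

\begin{definition}\label{DHL}
In (H) and (L) below, $r>0$ and $u\in C^2(\Omega\cap B_r)\cap C(\ol{\Omega\cap B_r})$ are arbitrary, and $L$ is an arbitrary operator \eqref{op} with $b\equiv0$ and any $\nu\in(0,1]$.

(H) The set $\Omega$ has the \emph{Hopf--Oleinik property} if $u\ge0$, $Lu\le0$, and $u(te_n)>0$ for small $t>0$ imply $\liminf_{t\to0^+}u(te_n)/t>0$.

(L) The set $\Omega$ has the \emph{Lipschitz property} if $Lu\ge0$ and $u=0$ on $\pa\Omega\cap B_r$ imply $\limsup_{x\to0}u(x)/|x|<\infty$.
\end{definition}

E.~Hopf \cite{H52} and O.~A.~Oleinik \cite{O52} derived (H) from an interior ball condition. M.~V.~Safonov \cite[Theorems 1.8, 1.9]{S08} proved (H) for sets which contain $\{x_n>q(|x'|)\}$ near $0$, and (L) for sets which avoid $\{x_n<-q(|x'|)\}$ near $0$, where $q\ge0$ is non-decreasing and
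\begin{equation}\label{dini}
\int_0^1 q(r)\,r^{-2}\,dr<\infty .
\end{equation}
For such bodies of rotation, \eqref{dini} cannot be relaxed. For other sets it is far from necessary, because it records only the highest boundary point on each scale. Our aim is to find the exact condition.

A non-zero Radon measure $\mu$ on $\R^{n-1}$ is \emph{doubling} if $\mu(B'_{2s}(y))\le N\mu(B'_s(y))$ for some $N$ and all balls $B'_s(y)\subset\R^{n-1}$. We put
\[
I_\mu(g;r):=\int_{r<|y|<1}\frac{g(y)}{|y|^n}\,d\mu(y),\qquad 0<r\le1 .
\]

\begin{definition}\label{Dadm}
A doubling measure $\mu$ is \emph{normalized} if $N^{-1}\le r^{1-n}\mu(B'_r(0))\le N$ for some $N$ and all $r>0$. It is \emph{admissible} if, in addition, $I_\mu(g;r)$ is bounded in $r$ for every linear function $g$.
\end{definition}

Every even normalized measure is admissible. The last requirement makes the conditions below insensitive to adding a linear function to the graph of the boundary.

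\begin{definition}\label{Denv}
The set $\Omega$ satisfies the \emph{two-sided cone condition} if there are $K,\rho_0>0$ such that, within $\ol{B_{\rho_0}}$,
\[
\{x_n>K|x'|\}\subset\Omega\subset\{x_n>-K|x'|\}.
\]
In this case we set $E:=(\ol{B_{\rho_0}}\setminus\Omega)\cup\{x_n\le-K|x'|\}$ and define the \emph{envelope} of $\Omega$ by
\begin{equation}\label{env}
\psi(y):=\max_{z\in E}\big(z_n-100K\,|y-z'|\big),\qquad y\in\R^{n-1}.
\end{equation}
\end{definition}

Nothing is assumed about $\pa\Omega$ at other points. If $\Omega$ is the region above a $K$-Lipschitz graph near $0$, then near $0$ this is the graph of $\psi$. Our main results are the next two theorems.

\begin{theorem}\label{TH}
Let $\Omega$ be an open set satisfying the two-sided cone condition, with envelope $\psi$. Then {\rm(H)} holds if and only if
\begin{equation}\label{cH}
\sup_{0<r<1}I_\mu(\psi;r)<\infty\quad\text{for every admissible measure }\mu .
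\end{equation}
In this case each function $u$ in {\rm(H)} satisfies $u(x)\ge c|x|$, with some $c>0$, near $0$ in each of the sets $\{x_n-\psi(x')\ge\theta|x|\}$, $\theta>0$.
\end{theorem}

\begin{theorem}\label{TL}
Let $\Omega$ coincide near $0$ with $\{x_n>\psi(x')\}$, where $\psi$ is Lipschitz and $\psi(0)=0$. Then {\rm(L)} holds if and only if
\begin{equation}\label{cL}
\inf_{0<r<1}I_\mu(\psi;r)>-\infty\quad\text{for every admissible measure }\mu .
\end{equation}
In this case {\rm(L)} also holds for every open subset of $\Omega$ with $0$ on its boundary.
\end{theorem}

In particular, for Lipschitz $\psi$, the set $\{x_n>\psi\}$ has property (H) exactly when $\{x_n>-\psi\}$ has property (L).

\begin{remark}\label{Rdrift}
In both theorems we prove sufficiency for all operators \eqref{op} with $\int_0^1\|b\|_{L^n(B_r)}\,r^{-1}dr<\infty$, for instance with $b\in L^p$, $p>n$.
\end{remark}

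For subsets of a half-space, the criterion is \eqref{dini} with an average in place of $q(r)$.

\begin{corollary}\label{Chalf}
In Theorem \ref{TH}, let $\Omega\subset\{x_n>0\}$. Then {\rm(H)} holds if and only if
\begin{equation}\label{avg}
\int_0^1\bigg(\frac1{\omega(B'_r)}\int_{B'_r}\psi\,d\omega\bigg)\frac{dr}{r^2}<\infty
\quad\text{for every doubling measure }\omega .
\end{equation}
\end{corollary}

Under \eqref{dini}, the envelope of the interior of $\{x_n>q(|x'|)\}$ is at most $q(2|y|)$ near $0$, by \eqref{contact} below. So the two theorems of \cite{S08} are special cases of Theorems \ref{TH} and \ref{TL}. The following examples are outside their scope.

\begin{example}\label{E1}
Let $r_k=4^{-k}$, $0<\theta_k\le1/100$, and let $\Omega$ be the half-space $\{x_n>0\}$ with the points $r_k(e_1+\theta_ke_n)$, $k\ge1$, removed. With $K=1/100$, the envelope near $0$ is $\psi=\sum_k(\theta_kr_k-|y-r_ke_1|)^+$. For both $\Omega$ and the Lipschitz domain $\{x_n>\psi\}$,
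\[
\text{(H)}\iff\sum_k\theta_k^{1+\beta}<\infty\quad\text{for every }\beta>0 .
\]
Indeed, \eqref{avg} means that $\sum\theta_k\,\omega(B'_{\theta_kr_k}(r_ke_1))/\omega(B'_{r_k})<\infty$. For every doubling $\omega$, the quotient is at most $N\theta_k^\beta$ with some $\beta>0$. It is comparable to $\theta_k^\beta$ for the doubling measure $\dist(y,\{r_ke_1\}_k)^{\beta+1-n}dy$, $0<\beta<1$.

By contrast, an interior Dini condition forces $\sum\theta_k<\infty$, which fails for $\theta_k=c/k$. For harmonic functions in $\{x_n>\psi\}$, the test recalled below gives $\sum\theta_k^n<\infty$. Thus the exact condition lies strictly between these two.
\end{example}

\begin{example}\label{E2}
Let $\psi(y)=\sum_{k\ge0}\tau_kr_k\zeta(|y|/r_k)$, where $\tau_k$ is a bounded real sequence and $0\le\zeta\in C_0^\infty(\frac12,1)$, $\zeta\not\equiv0$. Then $I_\mu(\psi;r_j)=\sum_{k<j}c_k\tau_k$, where the $c_k$ lie between two positive constants. Every such sequence $c_k$ is produced by an admissible measure with a radial density. Hence
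\[
\text{(H)}\iff\sup_j\sum_{k<j}(M\tau_k^+-\tau_k^-)<\infty\quad\text{for every }M>0 .
\]
For instance, (H) holds if $\tau_k=1$ when $k$ is a square and $\tau_k=-1$ otherwise.
\end{example}

The history of the subject is surveyed in \cite{AN22}; we mention the results closest to ours. Unbounded drifts were treated in \cite{S10} and \cite{N12}. D.~E.~Apushkinskaya and A.~I.~Nazarov \cite{AN16} showed that the Dini condition is necessary for \emph{convex} domains. Y.~Lian, W.~Xu and K.~Zhang \cite{LXZ} obtained both estimates under one-sided Reifenberg $C^{1,\mathrm{Dini}}$ conditions, in which the reference plane may turn with the scale. C.~Torres-Latorre \cite{T24} found bounds with the factors $\exp(\pm N\int_r^1q(s)s^{-2}ds)$ when \eqref{dini} fails; see \cite{AT26} for parabolic equations. These papers measure flatness in the supremum norm, and they do not yield (H) in Example \ref{E1} with $\theta_k=c/k$, or in the last case of Example \ref{E2}.

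For the Laplacian in a Lipschitz domain there is an integral test due to K.~Burdzy \cite{Bu86}, see also \cite{C88,G91}. If at least one of the integrals $I^\pm=\int_{|y|<1}\psi^\pm|y|^{-n}dy$ is finite, then the Hopf--Oleinik estimate holds exactly when $I^+<\infty$. Theorem \ref{TH} shows what replaces the Lebesgue measure when all operators \eqref{op} are allowed, and it needs no finiteness assumption. We do not obtain a geometric criterion for a single operator or a single value of $\nu$, and we do not characterize (L) outside the class of Lipschitz domains.

Our proof of sufficiency starts from the idea of \cite{S08}: on each scale, a solution is compared with a linear function by means of the boundary Harnack inequality. As in \cite{LXZ}, the linear function depends on the scale. We keep the errors of both signs as integrals against the elliptic measure, and choose the linear functions by the minimax theorem. For necessity, we build from a given $\mu$ a family of segments ending on the boundary, and prove a Jensen inequality along them for solutions of a nonlinear equation close to the equation of the convex envelope. Section \ref{S2} contains auxiliary facts, Section \ref{S3} the proof of sufficiency, and Section \ref{S4} the proof of necessity.
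\medskip

\emph{Notation and normalization.} The letters $N,c$ stand for positive constants which may change from line to line, and $A\asymp B$ means $cB\le A\le NB$. We write $B_r=B_r(0)\subset\R^n$, $B'_r=B'_r(0)\subset\R^{n-1}$, $t^\pm=\max(\pm t,0)$, and
\[
r_k:=4^{-k},\qquad C_k:=B'_{r_k}.
\]
All the statements above are invariant under the maps $(x',x_n)\mapsto(sx',tx_n)$, $s,t>0$. So we take $K=1/100$ in Theorem \ref{TH}, and the Lipschitz constant $1/100$ in Theorem \ref{TL}. In both cases $\psi$ is $1$-Lipschitz and $|\psi(y)|\le|y|/100$. If the maximum in \eqref{env} is attained at $z$, then $-|y|/100\le|z'|/100-|y-z'|$, and $z_n\le\psi(z')\le\psi(y)+|y-z'|=z_n$. Hence
\begin{equation}\label{contact}
|y-z'|\le|y|/49,\qquad z_n=\psi(z')=\psi(y)+|y-z'| .
\end{equation}

\section{Auxiliary results}\label{S2}

Put $\delta(x):=x_n-\psi(x')$ and
\begin{gather*}
D(y,s):=\{|x'-y|<s,\ 0<\delta(x)<s\},\qquad A(y,s):=(y,\psi(y)+s),\\
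\Gamma(y,s):=\pa D(y,s)\cap\{\delta=0\},\qquad\Sigma(y,s):=\pa D(y,s)\setminus\Gamma(y,s).
\end{gather*}
For $y=0$, $s=r_k$ we write $D_k,A_k,\Gamma_k,\Sigma_k$, so that $A_k=r_ke_n$. For $b\equiv0$, the next theorem is due to Krylov and Safonov \cite{KS80} and Bauman \cite{B84}; see \cite[Section 2]{S08}. For $b\in L^n$ see \cite{S10} and \cite{KiS}.

\begin{theorem}\label{Tknown}
Let $L$ have smooth coefficients. The following statements hold with constants depending only on $n,\nu$, a bound for $\|b\|_{L^n}$, and, in {\rm(b)}, on $\gamma$.

{\rm(a)} If $u\ge0$ and $Lu=0$ in $B_{2s}(x)$, then $\sup_{B_s(x)}u\le N\inf_{B_s(x)}u$.

{\rm(b)} Let $u\ge0$ and $Lu=0$ in an open set $D$, and let $Y\in\pa D$, $|B_s(Y)\setminus D|\ge\gamma|B_s|$. If $\liminf u\ge1$ on $\pa D\cap B_{2s}(Y)$, then $u\ge c$ in $D\cap B_s(Y)$.

{\rm(c)} Let $u,v$ be positive solutions in $D(y,2s)$ which are continuous in its closure and vanish on $\Gamma(y,2s)$. Then, with $A=A(y,s)$, we have $u/v\asymp u(A)/v(A)$ and $u\le Nu(A)$ in $D(y,s)$.
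\end{theorem}

As usual, (a) and (b) give a uniform modulus of continuity in $\ol{D(y,s)}$ for solutions with given continuous boundary values. For Lipschitz boundary values they give a H\"older estimate.

For smooth coefficients, let $P^\rho[h](x)$ be the integral of a bounded Borel function $h$ against the elliptic measure of $D(0,\rho)$ with pole $x$, and let $P_k:=P^{r_k}$. A function on $\R^{n-1}$ is regarded as a function on $\Gamma(0,\rho)$, extended by zero to $\Sigma(0,\rho)$. The proof of the following lemma is standard (cf.\ \cite{CFMS,B84}).

\begin{lemma}\label{Lem}
Let $R\ge100$ and $\omega(F):=P^R[\one_F](Re_n/2)$. Then $\omega(B'_{2s}(y))\le N\omega(B'_s(y))$ if $|y|+s\le R/20$. Moreover, for $k\ge1$ and $h\ge0$,
\begin{align}
P^R[h\one_{C_{k-1}}](A_{k+1})&\le\frac N{\omega(C_k)}\int_{C_{k-1}}h\,d\omega,\label{em1}\\
P_k[h\one_{C_{k+2}}](A_{k+1})&\ge\frac c{\omega(C_k)}\int_{C_{k+2}}h\,d\omega.\label{em2}
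\end{align}
The constants are as in Theorem \ref{Tknown}.
\end{lemma}

\begin{proof}
Let $h\ge0$ vanish outside $B'_s(y)$, and let $\rho\ge|y|+3s$. Put $u=P^\rho[h]$, $v=P^\rho[\one_{B'_s(y)}]$ and $A=A(y,2s)$. By (a) and (b), $v(A)\asymp1$. Using (c) in the cylinders $D(z,s/2)$ with $|z-y|=2s$, and (a) elsewhere, we get
\begin{equation}\label{em3}
u\asymp u(A)\,v\le Nu(A)\quad\text{on }\Sigma(y,2s).
\end{equation}
By the maximum principle this holds in $D(0,\rho)\setminus D(y,2s)$. For $\rho=R$ and $s\le R/10$ it follows that
\[
P^R[h](A)\asymp\frac1{\omega(B'_s(y))}\int h\,d\omega .
\]
Taking $h=\one_{B'_{s/2}(y)}$, we obtain the doubling property. Together with (a), this relation also gives \eqref{em1}, and \eqref{em2} with $P^R$ in place of $P_k$.

Now let $h$ vanish outside $C_{k+2}$, and put $u=P^R[h]$, $u_k=P_k[h]$, $m=\sup_{\Sigma_{k+1}}u$. Outside $\ol{D_{k+1}}$, the solution $m-u$ is non-negative and equals $m$ on the graph. By (a) and (b), $u\le(1-c)m$ on $\Sigma_k$. Hence $u-u_k=P_k[u\one_{\Sigma_k}]\le(1-c)m$ in $D_k$. Using \eqref{em3}, we conclude that $c\,u(A_{k+1})\le cm\le\sup_{\Sigma_{k+1}}u_k\le Nu_k(A_{k+1})$. This proves \eqref{em2}.
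\end{proof}

The rest of this section concerns measures only. For a doubling measure $\omega$ and $M\ge1$, let
\[
\omega_k:=\frac{\omega}{r_k\,\omega(C_k)},\qquad
\cH_k(M):=\big\{h\text{ Borel}:\ M^{-1}\one_{B'_{r_k/M}}\le h\le M\one_{B'_{Mr_k}}\big\}.
\]

\begin{lemma}\label{Ldict}
{\rm(i)} If $h_k\in\cH_k(M)$ for $k\ge k_1$, then there are a normalized measure $\mu$ and a constant $N$ such that
\begin{equation}\label{dict}
\Big|I_\mu(g;r)-\sum_{k_1\le k<j}\int gh_k\,d\omega_k\Big|\le N
\end{equation}
whenever $|g(y)|\le|y|$ and $r_{j+1}<r\le r_j$.

{\rm(ii)} If $\mu$ is normalized, then \eqref{dict} holds with $\omega=\mu$, $k_1=0$ and some $h_k\asymp\one_{C_k}$.
\end{lemma}

\begin{proof}
First, any measure $d\mu=f\,d\omega$ with $f(y)\asymp|y|^{n-1}/\omega(B'_{|y|})$ is normalized. Indeed, if $s\le|y|/4$, then $f$ is comparable to a constant on $B'_{2s}(y)$. If $s>|y|/4$, then $\mu(B'_s(y))\asymp s^{n-1}$: the upper bound follows by summing over dyadic annuli, and the lower bound holds because $B'_s(y)$ contains a ball of radius $s/10$ at a distance $\asymp s$ from $0$.

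(i) The numbers $r_k\omega(C_k)$ decrease at each step by a factor between $4$ and $N$. Hence $f:=|y|^n\sum_kh_k/(r_k\omega(C_k))$ has the above form near $0$. Away from $0$ we put $f:=|y|^{n-1}/\omega(B'_{|y|})$. Then $|y|^{-n}d\mu=\sum h_k\,d\omega_k$ near $0$. For $k<j$, the integral of $|g|h_k\,d\omega_k$ over $\{|y|\le r\}$ is at most $N4^{k-j}$. Only a bounded number of the $h_k$ with $k\ge j$ fail to vanish on $\{|y|>r\}$, and each of them contributes at most $N$. This gives \eqref{dict}.

(ii) We have $W:=\sum_{k\ge0}\one_{C_k}/(r_k\mu(C_k))\asymp|y|^{-n}$ on $C_0$. Take $h_k=|y|^{-n}W^{-1}\one_{C_k}$ and argue as in (i).
\end{proof}

\begin{proof}[Proof of Corollary \ref{Chalf}, given Theorem \ref{TH}]
Here $\psi\ge0$ near $0$. By Fubini's theorem, the integral in \eqref{avg} is finite if and only if $I_\mu(\psi;r)$ is bounded for the normalized measure $d\mu=|y|^{n-1}d\omega/\omega(B'_{|y|})$. If $\omega$ is admissible, then $\mu\asymp\omega$, so \eqref{avg} implies \eqref{cH}. Conversely, $\mu$ is dominated by the admissible measure $F\mapsto\mu(F)+\mu(-F)$.
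\end{proof}

\begin{lemma}\label{Lmom}
For every $k$ and $e\in\R^{n-1}$ there is a function $g$ such that
\[
0\le g\le N|e|\one_{C_k},\qquad\int yg\,d\omega_k=e,\qquad\int|y|g\,d\omega_k\le2|e|,
\]
where $N$ depends only on the doubling constant of $\omega$.
\end{lemma}

\begin{proof}
Let $\mathcal K$ be the compact convex set of vectors $\int yg\,d\omega_k$, where $0\le g\le N\one_{C_k}$ and $\int|y|g\,d\omega_k\le2$. For a unit vector $\xi$, take the multiple $g$ of the indicator of $C_k\cap\{y\cdot\xi\ge|y|/2\}$ with $\int|y|g\,d\omega_k=2$. By doubling, $g\le N$. Since $\xi\cdot\int yg\,d\omega_k\ge1$, the support function of $\mathcal K$ is at least $1$, and $\mathcal K$ contains the closed unit ball.
\end{proof}

Let $\vp$ be continuous and $|\vp(y)|\le|y|/4$. For $p\in\R^{n-1}$, write $\phi=\vp-p\cdot y$ and define
\begin{align*}
\beta_k(p;\vp,M)&:=\max_{h\in\cH_k(M)}\int\phi h\,d\omega_k
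=M\int_{B'_{Mr_k}}\phi^+d\omega_k-\frac1M\int_{B'_{r_k/M}}\phi^-d\omega_k,\\
\Phi_{ij}(\vp,M)&:=\min_{|p_i|,\dots,|p_{j-1}|\le1/2}\bigg\{\sum_{k=i}^{j-1}\beta_k(p_k;\vp,M)+M\sum_{k=i}^{j-2}|p_{k+1}-p_k|\bigg\}.
\end{align*}

\begin{lemma}[Duality lemma]\label{Ldual}
The following are equivalent:

{\rm(i)} $\sup_rI_\mu(\vp;r)=\infty$ for some admissible $\mu$;

{\rm(ii)} there are a doubling measure $\omega$, a number $M\ge1$ and integers $0\le k_1<k_2<\cdots$ such that $\Phi_{k_lk_{l+1}}(\vp,M)\ge1$ for all $l$.
\end{lemma}

\begin{proof}
For given $h_k$, write $s_k=\int\vp h_k\,d\omega_k$ and $m_k=\int yh_k\,d\omega_k$.

Assume (i), and take $\omega=\mu$ and $h_k$ from Lemma \ref{Ldict}(ii). The partial sums of $m_k$ are bounded, and those of $s_k$ are not bounded above. For large $M$ we have $\beta_k(p_k;\vp,M)\ge s_k-p_k\cdot m_k$. Summation by parts gives $|\sum p_k\cdot m_k|\le N+N\sum|p_{k+1}-p_k|$. So $\Phi_{ij}\ge s_i+\dots+s_{j-1}-N$ if $M$ is large, and (ii) follows.

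Assume (ii), and let $i=k_l$, $j=k_{l+1}$. Then $\Phi_{ij}$ is the minimum over $|p_k|\le1/2$ of the maximum over $h_k\in\cH_k(M)$ and $|q_k|\le M$ of
\[
\sum_{k=i}^{j-1}(s_k-p_k\cdot m_k)+\sum_{k=i}^{j-2}q_k\cdot(p_{k+1}-p_k)
=\sum_{k=i}^{j-1}(s_k-p_k\cdot\zeta_k).
\]
Here $\zeta_k:=m_k+q_k-q_{k-1}$ and $q_{i-1}=q_{j-1}=0$. The variables $(s_k,m_k,q_k)$ range over a compact convex set of finite dimension. By the minimax theorem, there are $h_k,q_k$ with
\[
\sum_{k=i}^{j-1}\big(s_k-|\zeta_k|/2\big)\ge1 .
\]
Add to $h_k$ the function given by Lemma \ref{Lmom} for $e=-\zeta_k$. This changes $s_k$ by at most $|\zeta_k|/2$. Since $|\zeta_k|\le N$, the new $h_k$ belong to $\cH_k(M')$ with $M'$ independent of $k$ and $l$. They satisfy $\sum_{k=i}^{j-1}s_k\ge1$ and $m_k=q_{k-1}-q_k$. After doing this for all $l$, the partial sums of $m_k$ are bounded by $M$, and those of $s_k$ are not bounded above. Lemma \ref{Ldict}(i) now gives (i).
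\end{proof}

\section{Proof of sufficiency in Theorems \ref{TH} and \ref{TL}}\label{S3}

In this section $L$ is as in Remark \ref{Rdrift}. The questions being local, we assume that $b\in L^n(\R^n)$. Note that $\sum_k\|b\|_{L^n(D_k)}<\infty$.

\begin{lemma}\label{Lgrowth}
Let $0\le g\in C(\pa D_0)$, $g\not\equiv0$, and $g=0$ on $\Gamma_0$. There are a function $w\in C(\ol{D_0})$, positive in $D_0$ and equal to $g$ on $\pa D_0$, a doubling measure $\omega$, and constants $M,N$ with the following properties.

{\rm(i)} Let $D\subset D_0$ be open and $u\in C^2(D)\cap C(\ol D)$. If $Lu\le0$ in $D$ and $u\ge w$ on $\pa D$, then $u\ge w$ in $D$. The same is true with all three inequalities reversed.

{\rm(ii)} The Harnack inequality holds for $w$, and $w\le Nw(A_k)$ in $D_k$ for $k\ge1$.

{\rm(iii)} With $T_k:=r_k/w(A_k)$, for $1\le i<j$ we have
\[
-N-\Phi_{ij}(-\psi,M)\le\ln(T_j/T_i)\le N+\Phi_{ij}(\psi,M).
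\]
\end{lemma}

\begin{proof}
\emph{Step 1.} First let the coefficients be smooth. Put $w=P_0[g]$ and take $\omega$ from Lemma \ref{Lem}. Given vectors $|p_k|\le1/2$, set
\[
\phi_k(y):=\psi(y)-p_k\cdot y,\qquad\ell_k(x):=x_n-p_k\cdot x'=\delta(x)+\phi_k(x'),
\]
and $v_k:=P_k[\ell_k^+\one_{\Sigma_k}]$. We have $|\ell_k|\le Nr_k$ in $D_k$, and $\ell_k\ge r_k/2$ on $\Sigma_k\cap\{|x'|<r_k/4\}$. So Theorem \ref{Tknown} gives $v_k(A_{k+1})\asymp v_k(A_{k+2})\asymp r_k$. Fix $k\ge1$ and put
\[
f_1:=P_k[\ell_k^+\one_{\Gamma_k}],\qquad f_2:=P_k[\ell_k^-],\qquad\sigma_{1,2}:=f_{1,2}(A_{k+1})/r_k\le N .
\]
We claim that
\begin{equation}\label{sig}
\begin{split}
c\int_{C_{k+2}}\phi_k^+\,d\omega_k&\le\sigma_1\le N\int_{C_{k-1}}\phi_k^+\,d\omega_k,\\
c\int_{C_{k+2}}\phi_k^-\,d\omega_k&\le\sigma_2\le N\int_{C_{k-1}}\phi_k^-\,d\omega_k .
\end{split}
\end{equation}
Since $\ell_k=\phi_k$ on the graph, all but the last inequality follow directly from Lemma \ref{Lem}. For the last one, let $x\in\Sigma_k$ and $\ell_k(x)<0$. Then $\delta(x)$ and $\ell_k^-(x)$ are less than $\phi_k^-(x')$, and $\phi_k^-\ge\phi_k^-(x')/2$ on $B'_{\delta(x)/3}(x')\subset C_{k-1}$. By Theorem \ref{Tknown}(a),(b), $\ell_k^-(x)\le NP^R[\phi_k^-\one_{C_{k-1}}](x)$. The same holds trivially on the rest of $\pa D_k$. Therefore $f_2\le NP^R[\phi_k^-\one_{C_{k-1}}]$ in $D_k$, and \eqref{em1} applies.

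\emph{Step 2.} By the Aleksandrov estimate \cite[Theorem 9.1]{GT}, $\ell_k$ differs from $P_k[\ell_k]=v_k+f_1-f_2$ by at most $Nr_k\|b\|_{L^n(D_k)}$. Put
\[
z:=\min(v_k+f_1,f_2),\qquad\gamma_k:=|p_{k+1}-p_k|+\|b\|_{L^n(D_k)} .
\]
Since $(v_k+f_1-f_2)^+=v_k+f_1-z$, we get
\[
|\ell_{k+1}^+-(v_k+f_1-z)|\le Nr_k\gamma_k\quad\text{on }\Sigma_{k+1}.
\]
Apply the operator $Qh:=P_{k+1}[h\one_{\Sigma_{k+1}}]$. As $Qv_k=v_k$, this gives
\begin{equation}\label{Qid}
|v_{k+1}-v_k-Qf_1+Qz|\le Nr_k\gamma_k\,Q1\quad\text{in }D_{k+1}.
\end{equation}
By Theorem \ref{Tknown}(c), for $h\ge0$ we have $Qh\asymp r_k^{-1}(Qh)(A_{k+2})\,v_k$ in $D_{k+2}$. Next, $Qf_1\le f_1$ and $Qz\le f_2$. On $\Sigma_{k+1}\cap\{|x'|<r_{k+1}/2\}$, the Harnack inequality gives $f_1\ge cr_k\sigma_1$ and $z\ge cr_k\min(1,\sigma_2)\ge cr_k\sigma_2$. Hence $(Qf_1)(A_{k+2})\asymp r_k\sigma_1$ and $(Qz)(A_{k+2})\asymp r_k\sigma_2$. Now \eqref{Qid} yields
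\[
c\sigma_1-N\sigma_2-N\gamma_k\le\frac{v_{k+1}}{v_k}-1\le N\sigma_1-c\sigma_2+N\gamma_k\quad\text{in }D_{k+2}.
\]
Also $v_{k+1}/v_k\asymp1$ in $D_{k+2}$, so the same bounds, with other constants, hold for $\ln(v_{k+1}/v_k)$. By \eqref{sig}, for a suitable $M$,
\[
-\beta_k(-p_k;-\psi,M)-M\gamma_k\le\ln\frac{v_{k+1}}{v_k}\le\beta_k(p_k;\psi,M)+M\gamma_k\quad\text{in }D_{k+2}.
\]
Take $p_j=p_{j-1}$ and add these inequalities for $i\le k<j$ at the point $A_{j+2}$. At this point $v_j\asymp r_j$, and $v_i\asymp r_iw(A_j)/w(A_i)$ by Theorem \ref{Tknown}(a),(c). Thus $v_j/v_i\asymp T_j/T_i$, which proves (iii) for smooth coefficients.

\emph{Step 3.} In general we approximate, as in \cite[Lemma 2.2]{S08}. Let $L^\ve$ have mollified coefficients, and let $w^\ve,\omega^\ve$ be as above, with $R=1/\ve$. Along a sequence $\ve\to0$, the functions $w^\ve$ converge uniformly to some $w$, and the measures $\omega^\ve/\omega^\ve(C_0)$ converge weakly to a doubling measure $\omega$. A doubling measure vanishes on spheres, so the quantities $\beta_k$ converge. The constants do not depend on $\ve$, and $\|b^\ve\|_{L^n(D_k)}\to\|b\|_{L^n(D_k)}$. Hence (ii) and (iii) hold in the limit, and $w>0$ by the Harnack inequality.

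For (i), apply the Aleksandrov estimate to $w^\ve-u$ in an open set $D'\Subset D$. Since $(L^\ve-L)u\to0$ in $L^n(D')$, we get $w-u\le\sup_{\pa D'}(w-u)^+$ in $D'$. Then let $D'$ exhaust $D$. The reversed statement is proved in the same way.
\end{proof}

\begin{proof}[Proof of sufficiency]
After a dilation, we may assume that $\ol{D_0}$ lies in the ball where $u$ is given and where the assumptions on $\Omega$ hold. Then $D_0\subset\Omega$.

Assume \eqref{cH}, and let $u$ be as in (H), with $u(A_0)>0$. Choose $g\le u$ as in Lemma \ref{Lgrowth}, so that $u\ge w$. If $T_k$ were unbounded, then (iii) would give $k_1<k_2<\cdots$ with $\Phi_{k_lk_{l+1}}(\psi,M)\ge1$. By Lemma \ref{Ldual}, this contradicts \eqref{cH}. So $w(A_k)\ge cr_k$. By the Harnack inequality, $u\ge w\ge c(\theta)|x|$ near $0$ in $\{\delta\ge\theta|x|\}$.

Assume \eqref{cL}, and let $u$ be as in (L) for an open subset of $\Omega$. Extend $u^+$ by zero and choose $g\ge u^+$ as in Lemma \ref{Lgrowth}, so that $u\le w$. The same argument, applied to $-\psi$, shows that $1/T_k$ is bounded. By (ii), $w\le Nr_k$ in $D_k$ for all $k\ge1$. Hence $u\le N|x|$ near $0$.
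\end{proof}

\section{Proof of necessity in Theorems \ref{TH} and \ref{TL}}\label{S4}

Let $0<\ve\le1/(4n)$. We call $v\in C^2$ \emph{$\ve$-convex} if $D^2v+\ve(\Delta v)\Id\ge0$. For such a function, $\Delta v\ge0$, $|D^2v|\le N\Delta v$, and
\begin{equation}\label{trace}
\tr(\mathcal A\,D^2v)\ge(a-\ve\tr\mathcal A)\,\Delta v\quad\text{for symmetric }\mathcal A\ge a\,\Id,\ a\ge0 .
\end{equation}
Our counterexamples will be solutions of
\begin{equation}\label{eq}
\lambda_{\min}(D^2v)+\ve\Delta v=0 .
\end{equation}
This equation is concave and uniformly elliptic, so its viscosity solutions are $C^2$ \cite[Chapter 6]{CC}. In a bounded open set, the Dirichlet problem with continuous data is solvable by Perron's method if there are barriers at all boundary points, in particular under a uniform exterior cone condition \cite{CKLS}. Each solution is $\ve$-convex. It also satisfies $Lv=0$, where $b=0$, $(a_{ij})=\xi\otimes\xi+\ve\,\Id$, and $\xi(x)$ is a measurably chosen unit eigenvector for $\lambda_{\min}$. This is an operator \eqref{op} with $\nu=\ve$.

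\begin{lemma}\label{Lmono}
If $v$ is $\ve$-convex in $B_R(x)$ and $m(s):=\int_{B_s(x)}\Delta v$, then $s^{3/2-n}m(s)$ is non-decreasing on $(0,R)$.
\end{lemma}

\begin{proof}
Let $h(s)$ be the integral of $v(x+s\xi)$ over $|\xi|=1$. Then $m=s^{n-1}h'$ and $s^{n-1}h''\ge-\ve m'$. So $(1+\ve)sm'\ge(n-1)m$, and $sm'\ge(n-3/2)m$.
\end{proof}

Fix an admissible measure $\mu$, and an $8$-Lipschitz function $\vp$ with $|\vp(y)|\le|y|/4$. For a small parameter $\kappa>0$ we now write
\begin{gather*}
Y=Y(y):=(y,\kappa\vp(y)),\qquad\delta(x):=x_n-\kappa\vp(x'),\\
G(x):=\delta^{2-n}\mu(B'_\delta(x'))\,\one_{\{\delta>0\}},\qquad\cE(\rho):=\int_{B_\rho}G\,\Delta v\,dx .
\end{gather*}
Until stated otherwise, constants do not depend on $\kappa$ and $\ve$. Suppose that $\int_{B_s(x)}\Delta v\le Js^{n-2+\alpha}$, with $\alpha>0$, for all $x\in B_\rho$ and $s=\delta(x)/100>0$. Covering each layer $\{\delta\asymp2^{-i}\}$ by such balls with bounded overlap and summing over $i$, we get
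\begin{equation}\label{whit}
\cE(\rho)\le N(\rho,\alpha)\,J .
\end{equation}
Let $\chi$ be a smooth radial probability density with $\{\chi>0\}=B_1$, and put $\bar v(x,t):=\int v(x+tz)\chi(z)\,dz$.

\begin{lemma}\label{Lray}
Let $\sigma\asymp r^{1-n}\one_{B'_r}\,\mu$ be a probability measure. Let $|X|\asymp X_n\asymp r$, $t=X_n/2$, and $\lambda\asymp1-\lambda\asymp1$. If $\kappa$ is small and $v$ is $\ve$-convex near $\{\delta\ge0\}\cap\ol{B_{Nr}}$, then
\begin{multline*}
\int\bar v\big(\lambda X+(1-\lambda)Y,\lambda t\big)\,d\sigma
\le\lambda\bar v(X,t)+(1-\lambda)\int v(Y)\,d\sigma\\
-r^{1-n}\big[c\,\cE(cr)-N\ve\,\cE(Nr)\big].
\end{multline*}
\end{lemma}

\begin{proof}
For $y\in B'_r$ and $|z|\le1$, put $w:=X+tz-Y$. Then $|w|\asymp w_n\asymp r$, and $\delta(Y+sw)\asymp sr$ for $0<s\le1$. With $\gamma(s):=\min\{s(1-\lambda),\lambda(1-s)\}$, we have
\[
\lambda v(Y+w)+(1-\lambda)v(Y)-v(Y+\lambda w)=\int_0^1\gamma(s)\,w\cdot D^2v(Y+sw)w\,ds .
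\]
Integrate against $\chi(z)\,dz\,d\sigma(y)$, and replace the variable $z$ by $x=Y+sw$. The right side becomes $\int\tr(\mathcal A\,D^2v)\,dx$, where
\[
\mathcal A(x):=\int\!\!\int_0^1\frac{\gamma(s)\chi(z)}{(st)^n}\,w\otimes w\,ds\,d\sigma(y),\qquad
w=\frac{x-Y}s,\quad z=\frac{Y+w-X}t .
\]
In view of \eqref{trace}, it suffices to prove that
\begin{equation}\label{ell}
c\,G\one_{B_{cr}}\Id\le r^{n-1}\mathcal A\le N\,G\one_{B_{Nr}}\Id .
\end{equation}
Write $\delta=\delta(x)$. The integrand vanishes unless $|x|<Nr$, $s\asymp\delta/r$ and $|y-x'|\le N\delta$. Since $\gamma(s)\le s$, we get $\tr\mathcal A\le N\delta^{2-n}\sigma(B'_{N\delta}(x'))$. This gives the upper bound.

For the lower bound, let $|x|<cr$, $\delta>0$ and $|\xi|=1$. Choose the sign in $w^*=X\pm t\xi/4$ so that $|w^*\cdot\xi|\ge t/4$. The ray $x-sw^*$ meets the graph at a point $Y(y^*)$ for some $s=s^*\asymp\delta/r$, and $|y^*-x'|\le N\delta$. Let
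\[
|y-y^*|<c_1\delta,\qquad|s-s^*|<c_1s^* .
\]
If $c_1$ is small, then $|w-w^*|\le t/8$. If $c$ is small, then $y\in B'_r$, $s\le1/2$ and $|Y|\le t/8$. Hence $|z|\le1/2$, $|w\cdot\xi|\ge t/8$ and $\gamma(s)\asymp s$. Therefore $\xi\cdot\mathcal A\xi\ge c\,\delta^{2-n}\sigma(B'_{c_1\delta}(y^*))$, and \eqref{ell} follows by doubling.
\end{proof}

\begin{lemma}\label{Lmain}
Let $I_\mu(\vp;r)$ be unbounded above {\rm(}respectively, below{\rm)}. There are positive constants $\kappa_0,\ve_0,N,c$ such that for each $\kappa\le\kappa_0$ one can find numbers $F_k,\Lambda_k>0$ and points $X_k$ with the following properties.

{\rm(i)} $F_0=1$, $\frac12\le F_{k+1}/F_k\le2$, and $\sup F_k=\infty$ {\rm(}respectively, $\inf F_k=0${\rm)}.

{\rm(ii)} $\Lambda_k\asymp F_k/r_k$, $X_0=e_n$, and $|X_k|\asymp X_{k,n}\asymp r_k$.

{\rm(iii)} Let $\ve\le\ve_0$, and let $v$ be $\ve$-convex near $\{\delta\ge0\}\cap\ol{B_N}$. Put $\bar v_k:=\bar v(X_k,X_{k,n}/2)$ and $\alpha_k:=F_kr_k^{-n}$. Then for all $j$,
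\begin{equation}\label{main}
\Lambda_j\bar v_j+c\sum_{k<j}\alpha_k\cE(cr_k)
\le\bar v_0+N\cE(N)+N\sum_{k<j}\alpha_k\int_{C_k}|v(Y)|\,d\mu .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1.} Lemma \ref{Ldict}(ii) provides measures $\mu_k:=h_k\omega_k\asymp r_k^{-n}\one_{C_k}\mu$ such that $S_j:=\sum_{k<j}\int\vp\,d\mu_k$ is unbounded above (below), and
\[
|S_{j+1}-S_j|\le N_1,\qquad\Big|\sum_{k<j}\int y\,d\mu_k\Big|\le N_1 .
\]
Let $T=6N_1$ and $k_0=l_0=0$. Let $k_{i+1}$ be the first $k>k_i$ with $|S_k-l_iT|\ge T$, and put $l_{i+1}=l_i\pm1$ according to the sign of $S_{k_{i+1}}-l_iT$. Then $|S_{k_i}-l_iT|\le N_1$, and the sequence $l_i$ is unbounded above (below).

In each block $k_i\le k<k_{i+1}$, increase the last measure by means of Lemma \ref{Lmom} so that the sum of $\int y\,d\mu_k$ over the block becomes $0$. We keep the notation $\mu_k$; the relation $\mu_k\asymp r_k^{-n}\one_{C_k}\mu$ still holds. The sum $s_i$ of $\int\vp\,d\mu_k$ over the block has changed by at most $N_1$, so $|s_i-(l_{i+1}-l_i)T|\le T/2$. For $k_i\le k<k_{i+1}$ define
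\[
F_k:=(1+\kappa)^{l_i},\qquad m_k:=\frac{F_{k_{i+1}}-F_{k_i}}{\kappa s_i}\,\mu_k\asymp\alpha_k\one_{C_k}\mu .
\]
Then (i) holds. Let $|m_k|\asymp F_k/r_k$ be the total mass of $m_k$, and put
\[
\Lambda_j:=1+\sum_{k<j}|m_k|,\qquad W_j:=e_n+\sum_{k<j}\int Y\,dm_k,\qquad X_j:=W_j/\Lambda_j .
\]
The numbers $F_k/r_k$ grow at each step by a factor between $2$ and $8$, so $\Lambda_j\asymp F_j/r_j$. By construction, $W_{k_i}=F_{k_i}e_n$. The partial sums of $\int(y,\vp)\,d\mu_k$ within a block are bounded. Hence $|W'_j|\le NF_j$ and $|W_{j,n}-F_j|\le N\kappa F_j$ for all $j$. This gives (ii) for small $\kappa$.

\emph{Step 2.} Put $\lambda_k=\Lambda_k/\Lambda_{k+1}$, $\sigma_k=m_k/|m_k|$ and $t_k=X_{k,n}/2$. Then $\lambda_k\asymp1-\lambda_k\asymp1$, and
\[
X_{k+1}=\int\big(\lambda_kX_k+(1-\lambda_k)Y\big)\,d\sigma_k,\qquad|t_{k+1}-\lambda_kt_k|\le N\kappa r_k .
\]
Let $x$ lie in the convex hull of the points under the integral, and let $t$ lie between $\lambda_kt_k$ and $t_{k+1}$. For small $\kappa$, the ball $B_t(x)$ lies in $\{|x|<Nr_k,\ x_n\ge cr_k\}$, where $G\ge cr_k$. Since $\chi$ is radial, $z\chi=-D\chi_1$ with a bounded $\chi_1$ supported in $\ol{B_1}$, and $\pa_t\bar v=t\int\Delta v(x+tz)\chi_1(z)\,dz$. Therefore
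\[
D_x^2\bar v(x,t)\ge-N\ve\,r_k^{-n-1}\cE(Nr_k)\,\Id,\qquad|\pa_t\bar v(x,t)|\le Nr_k^{-n}\cE(Nr_k).
\]
By Taylor's formula at $X_{k+1}$,
\[
\bar v_{k+1}\le\int\bar v\big(\lambda_kX_k+(1-\lambda_k)Y,\lambda_kt_k\big)\,d\sigma_k+N(\ve+\kappa)r_k^{1-n}\cE(Nr_k).
\]
Apply Lemma \ref{Lray} and multiply by $\Lambda_{k+1}\asymp\alpha_kr_k^{n-1}$:
\[
\Lambda_{k+1}\bar v_{k+1}+c\,\alpha_k\cE(cr_k)\le\Lambda_k\bar v_k+\int v(Y)\,dm_k+N(\ve+\kappa)\alpha_k\cE(Nr_k).
\]
Since $\cE$ is non-decreasing and $\alpha_{k+1}\asymp\alpha_k$, a bounded shift of the index gives
\begin{equation}\label{absorb}
\sum_{k<j}\alpha_k\cE(Nr_k)\le N'\sum_{k<j}\alpha_k\cE(cr_k)+N'\cE(N),\qquad N'=N'(n,N/c).
\end{equation}
Summing over $k<j$ and taking $\ve_0,\kappa_0$ small, we obtain \eqref{main}.
\end{proof}

\begin{proof}[Proof of necessity in Theorem \ref{TL}]
Let $\inf_rI_\mu(\psi;r)=-\infty$. We use Lemma \ref{Lmain} with $\vp=\psi$ and $\ve=\ve_0$. Let $D=\{|x'|<R,\ 0<\delta<R\}$, where $R$ is large and independent of $\kappa$. Let $v$ solve \eqref{eq} in $D$ with $v=-\delta$ on $\pa D$. Then $u:=-v$ is a positive solution of an equation $Lu=0$, and $u=0$ on the graph.

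The solution $u-x_n$ has the boundary values $-\kappa\psi(x')$. Hence $\|u-x_n\|_{C^\alpha(\ol D)}\le N\kappa$, with $\alpha>0$ and $N$ independent of $\kappa$. Integrating $\Delta v=\Delta(x_n-u)\ge0$ against a cutoff function, we get $\int_{B_s(x)}\Delta v\le N\kappa s^{n-2+\alpha}$ whenever $B_{2s}(x)\subset D$. By \eqref{whit}, the functions $v(\cdot+\eta e_n)$ satisfy $\cE(N)\le N\kappa$ uniformly in small $\eta>0$. Apply \eqref{main} to them and let $\eta\to0$:
\[
\Lambda_j\bar u_j\ge\bar u_0-N\kappa\ge1-N\kappa .
\]
Fix $\kappa$ so small that the right side is at least $1/2$. By the Harnack inequality, $u(r_je_n)/r_j\ge c/F_j$, which is unbounded. So (L) fails for $\{x_n>\kappa\psi\}$, and therefore for $\Omega$.
\end{proof}

In Theorem \ref{TH}, the solution vanishes only on $E$, which may meet the graph of $\psi$ in very few points. We therefore use two auxiliary graphs. Put
\[
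d(y):=\dist\big((y,\psi(y)),E\big),\qquad\vp_+:=\psi-4d,\qquad\vp_-:=\psi-3d .
\]
The function $d$ is $\sqrt2$-Lipschitz, and $d(y)\le|y|/50$. So $\vp_\pm$ are $7$-Lipschitz, and $|\vp_\pm(y)|\le|y|/4$.

\begin{lemma}\label{Llower}
If \eqref{cH} fails for $\psi$, then it fails for $\vp_+$.
\end{lemma}

\begin{proof}
By Lemma \ref{Ldual}, it suffices to find, for given $\omega$ and $M$, a number $M'\ge M$ such that $\beta_k(p;\psi,M)\le\beta_k(p;\vp_+,M')$ for all $k$ and $|p|\le1/2$. Let $r=Mr_k$, $\phi=\psi-p\cdot y$ and $\tilde\phi=\phi-4d$. Define
\[
H(y):=\sup\{\tilde\phi(\zeta):\ \zeta\in B'_{2r},\ \tilde\phi(\zeta)>0,\ |y-\zeta|\le4\tilde\phi(\zeta)\},\qquad\sup\emptyset:=0 .
\]
We claim that
\begin{equation}\label{HH}
\phi^+\le H,\qquad\tilde\phi^-\le33(\phi^-+H)\qquad\text{in }B'_r .
\end{equation}
Take $z$ as in \eqref{contact}, and let $\rho=|y-z'|$. Then $d(y)\le2\rho$, so $\tilde\phi^-(y)\le\phi^-(y)+8\rho$. Also $d(z')=0$, so $\tilde\phi(z')=\phi(z')\ge\phi(y)+\rho/2$. If $\phi(y)\le-\rho/4$, then \eqref{HH} is clear. Otherwise $\tilde\phi(z')>\rho/4$ and $\tilde\phi(z')\ge\phi^+(y)$. Then $H(y)\ge\tilde\phi(z')$, and \eqref{HH} holds again.

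The set $\{H>t\}$ is covered by the closed balls of radius $4\tilde\phi(\zeta)$ about the points $\zeta\in B'_{2r}$ with $\tilde\phi(\zeta)>t$. The concentric balls of radius $\tilde\phi(\zeta)/16$ lie in $B'_{3r}\cap\{\tilde\phi>t/2\}$. By the Vitali covering lemma and doubling, $\omega\{H>t\}\le N\omega(B'_{3r}\cap\{\tilde\phi>t/2\})$. Hence $\int H\,d\omega\le N\int_{B'_{3r}}\tilde\phi^+d\omega$. Together with \eqref{HH}, this gives
\[
\beta_k(p;\psi,M)\le N\int_{B'_{3r}}\tilde\phi^+d\omega_k-\frac1{33M}\int_{B'_{r_k/M}}\tilde\phi^-d\omega_k\le\beta_k(p;\vp_+,M')
\]
for large $M'$.
\end{proof}

In the next lemma $\kappa=1$. Let $\delta_+:=x_n-\vp_+(x')$ and $\delta_-:=\vp_-(x')-x_n$. Define $G_\pm$ and $\cE_\pm$ as before, with $\delta_\pm$ in place of $\delta$, and put $\cE_*:=\cE_++\cE_-$. The regions $\{\delta_\pm>0\}$ overlap wherever $d>0$, because $\delta_++\delta_-=d(x')$. This identity also shows that
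\begin{equation}\label{varrho}
\varrho(x):=\max(\delta_+,\delta_-)\asymp|x_n-\psi(x')|+d(x').
\end{equation}

\begin{lemma}\label{Lbv}
Let $v\ge0$ be $\ve$-convex in $B_{Nr}$, with $v\le\vartheta$ on $E\cap B_{Nr}$. Then
\[
\int_{B'_r}v(y,\vp_\pm(y))\,d\mu\le Nr^{n-1}\vartheta+N\ve\,\cE_*(Nr).
\]
\end{lemma}

\begin{proof}
Fix $y\in B'_r$, and write $Y=(y,\vp_\pm(y))$, $d=d(y)$. If $d=0$, then $Y\in E$ and $v(Y)\le\vartheta$. So let $d>0$.

\emph{Step 1.} Let $Z$ be a point of $E$ nearest to $(y,\psi(y))$. For $|z|\le1$, put $w=Y-Z+dz/4$. Then $|w'|\le5d/4$, $w_n\le-7d/4$ and $|w|\le6d$. By \eqref{env}, the points $x=Z+sw$, $s\ge0$, satisfy
\begin{equation}\label{depth}
\psi(x')-x_n\ge sd/2 .
\end{equation}
For $s=S:=|y|/d\ge50$ we have $|x'|\le3|y|$, and \eqref{depth} gives $x_n\le-|x'|/100$. So $Z+Sw\in E$. Thus the function $h(s)=v(Z+sw)$ is at most $\vartheta$ at $s=0$ and $s=S$, and $h''\ge-36\ve d^2\Delta v$. The Green function of $[0,S]$ with pole $1$ is at most $s$, so
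\[
h(1)\le\vartheta+N\ve d^2\int_0^Ss\,\Delta v(Z+sw)\,ds .
\]
Integrate against $\chi(z)\,dz$. Since $v$ is subharmonic, we obtain
\begin{equation}\label{pot}
v(Y)\le\vartheta+N\ve\int_{\mathcal C}|x-Z|^{2-n}\Delta v\,dx,
\end{equation}
where $\mathcal C:=\{Z+sw:\ 0\le s\le S,\ |z|\le1\}\subset B_{Nr}$.

On $\mathcal C\setminus B_d(Z)$, \eqref{varrho} and \eqref{depth} give $\varrho\asymp|x-Z|$, hence $|x'-y|\le N\varrho$. After integration in $y$, this part of the integral in \eqref{pot} contributes at most
\[
N\int_{B_{Nr}}\varrho^{2-n}\mu(B'_{N\varrho}(x'))\,\Delta v\,dx\le N\cE_*(Nr).
\]
By Lemma \ref{Lmono}, the remaining part is at most $Nd^{2-n}\int_{B_d(Z)}\Delta v$.

\emph{Step 2.} Let $D_\pm:=\{|x'-y|<5d,\ 0<\delta_\pm<100d\}$. We claim that for every $q\ge1$,
\begin{equation}\label{domar}
\int_{B_d(Z)}\Delta v\le N(q)\,J,\qquad J:=\sum_\pm\int_{D_\pm}(\delta_\pm/d)^q\,\Delta v .
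\end{equation}
By scaling, take $d=1$. The sets $D_\pm$ cover $B_4(Z)$ up to a null set. Both contain the ball $B^*$ of radius $1/32$ about $(y,\psi(y)-7/2)$, on which $\delta_\pm\ge1/4$. For functions $f$ with mean zero on $B^*$, we have the Poincar\'e inequality
\[
\int_{D_\pm}\delta_\pm^q|f|\le N\int_{D_\pm}\delta_\pm^q|Df| .
\]
It follows from the ordinary one on $D_\pm\cap\{\delta_\pm>1/8\}$ by integration along vertical segments. Subtract from $v$ an affine function so that the difference $f$ and its gradient have mean zero on $B^*$. Applying the inequality twice, we get $\int_{B_4(Z)}\varrho^q|f|\le NJ$.

By \eqref{varrho}, $\int_{B_4(Z)}\varrho^{-1/2}\le N$. So H\"older's inequality gives $\|f\|_{L^p(B_4(Z))}\le NJ$ with $p=1/(2q+1)$. In particular, $|f(x_0)|\le NJ$ at some $x_0\in B_{1/2}(Z)$. Since $f$ is subharmonic, the local maximum principle \cite[Theorem 9.20]{GT} gives $f\le NJ$ in $B_3(Z)$. The mean of $f-f(x_0)$ over $\pa B_{5/2}(x_0)$ equals $c\int_0^{5/2}s^{1-n}\int_{B_s(x_0)}\Delta v\,dx\,ds$. Hence $\int_{B_{3/2}(x_0)}\Delta v\le NJ$, which proves \eqref{domar}.

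\emph{Step 3.} By doubling, we can fix $q$ so large that
\[
d^{2-n}\Big(\frac{\delta_\pm}d\Big)^q\le N\,\frac{\delta_\pm}d\cdot\frac{G_\pm}{\mu(B'_d(y))}\quad\text{in }D_\pm .
\]
Fix $x$ and a sign. The points $y$ for which $x\in D_\pm$ and $2^i\le d(y)/\delta_\pm(x)<2^{i+1}$ lie in a ball about $x'$ whose measure is comparable to $\mu(B'_{d(y)}(y))$ for each of them. Such points exist only if $2^i\ge1/200$. So the $\mu$-integral of the right side over all $y$ with $x\in D_\pm$ is at most $NG_\pm(x)\sum_i2^{-i}\le NG_\pm(x)$. By Fubini's theorem, $\int_{B'_r\cap\{d>0\}}d^{2-n}J\,d\mu\le N\cE_*(Nr)$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of necessity in Theorem \ref{TH}]
Suppose that \eqref{cH} fails. By Lemma \ref{Llower}, $\sup_rI_\mu(\vp_+;r)=\infty$ for some admissible $\mu$. Fix a small $\kappa\le\kappa_0$, and apply the map $(x',x_n)\mapsto(x',\kappa x_n)$. Denote the image of $E$ by $E_\kappa$, and let $\cE_\pm,\cE_*$ now refer to the graphs of $\kappa\vp_\pm$. From here on constants may depend on $\kappa$. If $n\ve\le\kappa^2/2$, this change of variables affects $\ve$, $\Delta v$, $G_\pm$ and the radii only by bounded factors. So Lemma \ref{Lbv} remains valid.

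Let $R$ be large, and let $v\ge0$ be $\ve$-convex in $B_{R-1}$, with $v\le\vartheta$ on $E_\kappa\cap B_{R-1}$. Apply Lemma \ref{Lray}, reflected in $x_n$, below the graph of $\kappa\vp_-$, with $X=-r_ke_n$, $\lambda=1/2$ and $\sigma=\one_{C_k}\mu/\mu(C_k)$. The left side in that lemma is non-negative, and $B_{r_k/2}(X)\subset E_\kappa$. Hence
\[
\cE_-(cr_k)\le Nr_k^{n-1}\vartheta+N\int_{C_k}v(y,\kappa\vp_-(y))\,d\mu+N\ve\,\cE_-(Nr_k).
\]
Multiply by $\alpha_k$, sum over $k<j$, and add \eqref{main} for $\vp=\vp_+$. Estimating the boundary integrals by Lemma \ref{Lbv}, we find
\[
\Lambda_j\bar v_j+c\sum_{k<j}\alpha_k\cE_*(cr_k)
\le\bar v_0+N\cE_*(N)+N\Lambda_j\vartheta+N\ve\sum_{k<j}\alpha_k\cE_*(Nr_k).
\]
By \eqref{absorb}, we can fix $\ve$ so small that the last sum is absorbed. Lemma \ref{Lmono} gives $\int_{B_s(x)}\Delta v\le Ns^{n-3/2}\sup v$ for the balls in \eqref{whit}, so $\cE_*(N)\le N\sup v$. Thus
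\begin{equation}\label{final}
\Lambda_j\bar v_j\le N\sup_{B_{R-1}}v+N\Lambda_j\vartheta\quad\text{for all }j .
\end{equation}

It remains to construct the solution. The function $g:=(x_n-R/2)^+$ vanishes on $E_\kappa\cap\ol{B_R}$. It is convex, hence a viscosity subsolution of \eqref{eq}. For each boundary point $Z$ of $D:=B_R\setminus E_\kappa$, the function $g(Z)+\sqrt{2R}\,|x-Z|^{1/2}$ majorizes $g$ in $B_R$. It is a supersolution for $x\ne Z$, because $(2n-3)\ve\le1$. So Perron's method gives a solution $u\in C^2(D)\cap C(\ol D)$ of \eqref{eq} with $u\ge g$ in $D$ and $u=g$ on $\pa D$. By the Harnack inequality, $u>0$ in the cone $B_R\cap\{x_n>\kappa|x'|/100\}$.

Extend $u$ by zero to $B_R$. For each unit vector $\xi$, the extension is a subsolution for the operator with the constant matrix $\xi\otimes\xi+\ve\,\Id$: it is so in $D$, and it attains its minimum at all other points. Therefore the mollifications of $u$ are $\ve$-convex. They converge to $u$ uniformly on $B_{R-1}$, so \eqref{final} gives $\Lambda_j\bar u_j\le N$. By the Harnack inequality,
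\[
u(r_je_n)/r_j\le N/F_j ,
\]
and $F_j$ is unbounded. Since $u$ solves an equation $Lu=0$, property (H) fails for $\R^n\setminus E_\kappa$. Hence it fails for $\R^n\setminus E$, which coincides with $\Omega$ near $0$.
\end{proof}

\end{document}
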